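\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\pr}{pr}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Free products of cyclic groups and maps onto curves]
{Free products of cyclic groups and maps onto curves: a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in and Elduque proved that if the fundamental group of a smooth quasi-projective surface is an infinite free product of cyclic groups, then a map onto a curve identifies it with an orbifold fundamental group. We give a short proof that treats all these groups at once. It applies the Castelnuovo--de Franchis argument on a finite cover whose fundamental group is free of odd rank. We also compute the orders of the meridians of the boundary. This corrects one clause of the original statement, to which we give a counterexample.
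\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Goals and motivation}
This paper concerns the geometry that the fundamental group imposes on the complement of a curve $D$ in a smooth complex projective surface $X$. Cogolludo-Agust\'in and Elduque \cite[Theorem~1.3]{CE1} showed that when this group is an infinite free product of cyclic groups, $X\setminus D$ fibers over an open curve, with one multiple fiber for each finite factor. Our goal is to deduce their theorem directly from the basic properties of logarithmic forms.

The first examples are due to Zariski \cite{Zariski}, who found $\ZZ_2*\ZZ_3$ as the group of a sextic with six cusps on a conic. Oka \cite{Oka} later obtained $\ZZ_p*\ZZ_q$ for all coprime $p$ and $q$. Both used curves of the form $f_p^q+f_q^p=0$, which lie in a pencil with two multiple members.

Maps onto curves are usually produced by the Castelnuovo--de Franchis theorem or one of its descendants. These include Catanese's isotropic subspace theorem \cite{Cat1}, its logarithmic versions by Bauer \cite{Bauer} and Arapura \cite{Arapura}, and the structure theorems for characteristic varieties \cite{Arapura,ACM}. Catanese \cite{Cat2} treated in this way the epimorphisms onto non-abelian free groups with finitely generated kernel. A related result of Biswas and Mj \cite[Theorem~5.13]{BM} says that, under hypotheses on their finite index subgroups, the free factors of a quasi-projective group are free products of cyclic groups.

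The proof in \cite{CE1} has three cases. For non-abelian groups with positive first Betti number, it uses the description of the translated components of characteristic varieties in \cite{ACM} and compares their depths. For $\ZZ$, it uses the quasi-Albanese map. When the first Betti number is zero, it applies the previous cases to a cyclic cover, identifies the resulting map with an Albanese map, and descends; this requires the exact sequence of an orbifold fibration and Gromov's theorem that K\"ahler groups are not non-trivial free products. The same authors later obtained a more general theorem on epimorphisms with finitely generated kernel \cite{CE2}. It rests on Arapura's structure theorem, the same exact sequence, and results on finitely generated normal subgroups of orbifold groups, and it does not cover $\ZZ$ or $\ZZ_2*\ZZ_2$.

The proof below needs none of the theorems just listed. Apart from general facts about varieties and free groups, its only input is Deligne's theorem on logarithmic forms, which also underlies the earlier proofs. As an illustration, we recover the following converse to the examples of Zariski and Oka.

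\begin{cor}[{\cite[Corollary~1.1]{CE1}}]\label{cor:pq}
Let $p,q>1$ be coprime. Every curve $D\subset\PP^2$ with $\pi_1(\PP^2\setminus D)\cong\ZZ_p*\ZZ_q$ has an equation $f_p^q+f_q^p=0$, where $f_p$ and $f_q$ are coprime forms of degrees $p$ and $q$, and neither is a proper power.
\end{cor}

\subsection*{Overview of the main results}
We keep the notation of \cite{CE1}, recalled in Section~\ref{sec:prelim}. Thus $S_{(n+1,\bar m)}$ is a smooth projective curve $S$ with a set $\Sigma_0$ of $n+1$ punctures and with orbifold points $P_1,\dots,P_s$ of orders $\bar m=(m_1,\dots,m_s)$.

\begin{thm}\label{thm:main}
Let $D$ be a curve in a smooth connected projective surface $X$ such that $\pi_1(X\setminus D)$ is infinite and isomorphic to $\FF_r*\ZZ_{m_1}*\dots*\ZZ_{m_s}$, where $m_i\geq2$. Then there is an admissible map $F:X\dashrightarrow S$ onto a smooth projective curve, of genus $g_S$, with the following properties.
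\begin{enumerate}[label=\rm(\roman*)]
\item\label{main1} $F$ restricts to an orbifold morphism $X\setminus D\to S_{(n+1,\bar m)}$ whose target is maximal, where $n\geq0$ and $\bar m=(m_1,\dots,m_s)$.
\item\label{main2} The homomorphism $F_*:\pi_1(X\setminus D)\to\pi_1^{\orb}(S_{(n+1,\bar m)})$ is bijective.
\item\label{main3} One has $n=r-2g_S$ and $D=D_f\cup D_t$, where $D_f=\overline{F^{-1}(\Sigma_0)}$ consists of the $n+1$ fibers over $\Sigma_0$ and $D_t$ consists of the other components of $D$. The meridians of a component $E$ of $D_t$ are trivial in $\pi_1(X\setminus D)$ if $E$ does not lie over an orbifold point. If $E$ occurs with coefficient $k_E$ in the fiber over $P_i$, they have order $m_i/\gcd(m_i,k_E)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.3]{CE1} with one necessary change. That statement asserts that \emph{all} meridians of $D_t$ are trivial, which is false in general (Example~\ref{ex:counter}). The decomposition $D=D_f\cup D_t$ does not depend on $F$ (Proposition~\ref{prop:intrinsic}), so Theorem~\ref{thm:main} gives the original statement for every pair $(X,D)$ for which it is true. These pairs include all those with $s=0$ and all those with $X=\PP^2$.

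Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. We pass to a finite Galois cover $V$ whose fundamental group is free of \emph{odd} rank. The logarithmic $1$-forms on $V$ all come from one curve $C$, and so $b_1(C)=b_1(V)$. This number is odd, so $C$ is not compact. Hence $\pi_1(V)\to\pi_1(C)$ is a surjection between free groups of the same rank, and therefore an isomorphism. Dividing by the deck group gives $F$. The argument works in any dimension and for any infinite virtually free group, in which case $F_*$ has finite kernel (Theorem~\ref{thm:vfree}).

Several of these ideas are borrowed. The construction of $C$ is the argument of Castelnuovo and de Franchis, linked to cup products as in \cite{Cat1,Bauer,Arapura}; we give it in full. Descent from a cover with free fundamental group appears in \cite[Theorem~3.2]{CE1}. Subgroups of odd rank are the usual way to see that free groups are not K\"ahler groups \cite[Chapter~1]{ABCKT}. What we add is the use of parity to control the curve $C$, and a descent argument that never involves the fundamental group of a fiber.

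\section{Preliminaries}\label{sec:prelim}
This section fixes notation and states the standard results that we use. Varieties are complex and irreducible, but a curve in a surface is any non-empty reduced divisor.

\subsection{Admissible maps}
A morphism from a smooth quasi-projective variety to a smooth curve is \emph{admissible} if it is surjective and its generic fibers are connected. A rational map from a smooth variety to a smooth projective curve is defined outside a closed set of codimension at least two. It is called admissible if it is so on its domain of definition.

The following facts hold for any smooth quasi-projective variety $Y$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $Z\subsetneq Y$ is Zariski closed, then $\pi_1(Y\setminus Z)\to\pi_1(Y)$ is onto, and its kernel is normally generated by the meridians of the codimension one components of $Z$. This follows from transversality.
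\item\label{F2} A dominant morphism from $Y$ to a curve $C$ is a locally trivial fibration over the complement of a finite set \cite[Corollaire~5.1]{Verdier}. Its generic fibers are connected if $\CC(C)$ is algebraically closed in $\CC(Y)$, by Bertini's theorem \cite[II.6.3]{Shafarevich}.
\item\label{F3} A connected finite covering space of $Y$ is a smooth quasi-projective variety, \'etale over $Y$, and its deck transformations are algebraic \cite[XII, Th\'eor\`eme~5.1]{SGA1}.
\end{enumerate}

\subsection{Orbifold fundamental groups}
Let $F:U\to S\setminus\Sigma_0$ be an admissible morphism, where $S$ is a smooth projective curve and $\#\Sigma_0=n+1\geq0$. For $P\in S\setminus\Sigma_0$, let $m_P$ be the greatest common divisor of the coefficients of the divisor $F^*(P)$ on $U$. The set $\Sigma_+=\{P\mid m_P>1\}$ is finite. The punctures $\Sigma_0$ and the tuple $\bar m=(m_P)_{P\in\Sigma_+}$ form the \emph{maximal} orbifold structure $S_{(n+1,\bar m)}$ for which $F$ is an \emph{orbifold morphism}.

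Put $S^\circ=S\setminus(\Sigma_0\cup\Sigma_+)$, and let $\mu_P$ denote a meridian around $P$. The group $\pi_1^{\orb}(S_{(n+1,\bar m)})$ is the quotient of $\pi_1(S^\circ)$ by the normal closure of the elements $\mu_P^{m_P}$, $P\in\Sigma_+$. If $\Sigma_0\neq\emptyset$, eliminating the meridian of one puncture from the usual presentation gives
\begin{equation}\label{eq:orb}
\pi_1^{\orb}(S_{(n+1,\bar m)})\cong\FF_{2g_S+n}*\Big(\mathop{*}_{P\in\Sigma_+}\ZZ_{m_P}\Big).
\end{equation}

\begin{lemma}\label{lem:onto}
Composing loops in $F^{-1}(S^\circ)$ with $F$ defines an epimorphism $F_*:\pi_1(U)\to\pi_1^{\orb}(S_{(n+1,\bar m)})$. In particular, $\pi_1(U)\to\pi_1(S\setminus\Sigma_0)$ is onto.
\end{lemma}

\begin{proof}
A meridian of a component with coefficient $k$ in $F^*(P)$ maps to a conjugate of $\mu_P^k$. Since $m_P$ divides $k$, the map $F_*$ is well defined by \ref{F1}. Every loop in $S^\circ$ can be moved into the open set over which $F$ is a fibration with connected fibers, and there it lifts to a loop.
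\end{proof}

\subsection{Free groups and free products}
We use three classical facts \cite[\S\S2.4, 4.3]{MKS}. A subgroup of index $d$ in $\FF_\rho$ is free of rank $1+d(\rho-1)$ (Schreier). Every epimorphism $\FF_\rho\to\FF_\rho$ is an isomorphism. Every subgroup of a free product is itself the free product of a free group and of conjugates of subgroups of the factors (Kurosh).

\begin{lemma}\label{lem:odd}
An infinite, finitely generated, virtually free group has a normal subgroup of finite index that is free of odd rank.
\end{lemma}

\begin{proof}
Intersecting the conjugates of a free subgroup of finite index gives a normal subgroup $H_0\cong\FF_k$ of finite index, with $k\geq1$. The kernel of $H_0\to H_1(H_0;\ZZ_2)$ is characteristic in $H_0$ and has rank $1+2^k(k-1)$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $G=\FF_r*\ZZ_{m_1}*\dots*\ZZ_{m_s}$ be infinite, with $m_i\geq2$. Then $G$ is virtually free and has no non-trivial finite normal subgroup. Its isomorphism type determines $r$ and, up to order, the $m_i$.
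\end{lemma}

\begin{proof}
By Kurosh's theorem, the kernel of $G\to\prod_i\ZZ_{m_i}$ is free, and every finite subgroup is conjugate into some $\ZZ_{m_i}$. A finite normal subgroup $N$ therefore lies in some $\ZZ_{m_i}$. As $G$ is infinite, there is an element $g\neq1$ in another factor. For $1\neq x\in\ZZ_{m_i}$ the reduced word $gxg^{-1}$ is not in $\ZZ_{m_i}$, so $N=1$. Finally, $r$ is the rank of the abelianization, and the $\ZZ_{m_i}$ represent the conjugacy classes of maximal non-trivial finite subgroups. Each class occurs once, as one sees in $\prod_i\ZZ_{m_i}$.
\end{proof}

\subsection{Logarithmic forms}
Let $V$ be a smooth quasi-projective variety, and let $\overline V$ be a smooth projective compactification whose boundary $\Delta$ is a simple normal crossing divisor. The \emph{logarithmic $p$-forms} on $V$ are the elements of $H^0(\overline V,\Omega^p_{\overline V}(\log\Delta))$. As a space of algebraic forms on $V$, this does not depend on $\overline V$ \cite[Chapter~11]{Iitaka}, so automorphisms of $V$ preserve it. Wedge products of logarithmic forms are logarithmic.

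\begin{thm}[Deligne {\cite[3.2.13--3.2.15]{Deligne}}]\label{thm:Deligne}
\mbox{}
\begin{enumerate}[label=\rm(\alph*)]
\item\label{D1} Logarithmic forms are closed, and a logarithmic form that is exact on $V$ is zero.
\item\label{D2} $H^1(V;\CC)$ is spanned by the classes of the logarithmic $1$-forms and of their complex conjugates.
\end{enumerate}
\end{thm}

Part \ref{D2} expresses the fact that $H^1(V;\CC)$ has Hodge types $(1,0)$, $(0,1)$ and $(1,1)$ only.

\section{Main theorem}\label{sec:main}
We first treat free groups of odd rank, and then pass to a quotient by a finite group. Afterwards we discuss the meridians of $D_t$ and the case of plane curves.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{thm}[Free groups of odd rank]\label{thm:odd}
Let $V$ be a smooth quasi-projective variety with $\pi_1(V)\cong\FF_\rho$, where $\rho$ is odd. Then there is an admissible morphism $f:V\to C$ onto a smooth affine curve such that $f_*:\pi_1(V)\to\pi_1(C)$ is an isomorphism and every automorphism of $V$ preserves the subfield $f^*\CC(C)\subset\CC(V)$.
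\end{thm}

\begin{proof}
Let $W$ be the space of logarithmic $1$-forms on $V$. Theorem~\ref{thm:Deligne}\ref{D2} gives $\rho\leq2\dim W$, so $W\neq0$. There is a continuous map from $V$ to a wedge of $\rho$ circles that induces an isomorphism on $\pi_1$, and hence on $H^1$. Thus all cup products of classes in $H^1(V;\CC)$ vanish. By Theorem~\ref{thm:Deligne}\ref{D1}, $\omega\wedge\omega'=0$ for all $\omega,\omega'\in W$. In other words, the forms in $W$ are proportional over $\CC(V)$. Set
\[
K=\{u\in\CC(V)\mid du\wedge\omega=0\text{ for all }\omega\in W\}.
\]
Every automorphism of $V$ preserves $W$, and therefore $K$.

\smallskip
\emph{Step 1: $K$ contains a non-constant function $h$.}
If $\dim W\geq2$, take $\omega,\omega'\in W$ linearly independent over $\CC$. Then $\omega'=h\omega$ with $h$ non-constant, and $0=d\omega'=dh\wedge\omega$, so $h\in K$.

If $\dim W=1$, then $\rho\leq2$, so $\rho=1$. Scale a generator $\omega$ of $W$ so that its group of periods is $2\pi i\ZZ$, and put $h=\exp\int\omega$, a holomorphic function on $V$. Near a point of $\Delta=\{z_1\cdots z_l=0\}$ we have $\omega=\sum a_j\,dz_j/z_j+dv$, with $v$ holomorphic and $a_j$ constant. Each $2\pi ia_j$ is a period, so $a_j\in\ZZ$, and $h$ is a constant multiple of $e^v\prod z_j^{a_j}$. Hence $h$ is meromorphic on $\overline V$, and therefore rational. As $dh=h\omega$, it is a non-constant element of $K$.

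\smallskip
\emph{Step 2: the curve.}
The forms in $W$ are rational multiples of $dh$, so $K=\{u\mid du\wedge dh=0\}$. By the Jacobian criterion for algebraic dependence, $K$ is the algebraic closure of $\CC(h)$ in $\CC(V)$. It is thus the function field of a smooth projective curve $\overline C$. Let $f:V\dashrightarrow\overline C$ be the corresponding map, let $V_0$ be its domain of definition, and let $C=f(V_0)$, a Zariski open subset of $\overline C$. By \ref{F2}, $f:V_0\to C$ is admissible. By \ref{F1} and Lemma~\ref{lem:onto},
\begin{equation}\label{eq:onto}
f_*:\pi_1(V)=\pi_1(V_0)\longrightarrow\pi_1(C)\quad\text{is onto.}
\end{equation}

\smallskip
\emph{Step 3: $b_1(C)=\rho$.}
Write $\omega\in W$ as $u\,dh$. Then $0=d\omega=du\wedge dh$, so $u\in K$, and $\omega=f^*\eta$ for a rational $1$-form $\eta$ on $\overline C$.

The form $\eta$ has no pole on $C$. Indeed, given $x\in V_0$, choose a holomorphic disk centered at $x$ on which $f$ is not constant. In suitable coordinates $f$ is given there by $t=z^k$. A form with a pole of order $l\geq1$ at $t=0$ pulls back to one with a pole of order $k(l-1)+1$, whereas $\omega$ is holomorphic at $x$.

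So the image of $f^*:H^1(C;\CC)\to H^1(V_0;\CC)=H^1(V;\CC)$ contains the classes of $W$ and their conjugates. Thus $f^*$ is surjective by Theorem~\ref{thm:Deligne}\ref{D2}. It is injective by \eqref{eq:onto}.

\smallskip
\emph{Step 4: parity.}
Since $b_1(C)=\rho$ is odd, $C$ is not compact. Hence $C$ is affine and $\pi_1(C)\cong\FF_\rho$, so the epimorphism \eqref{eq:onto} is an isomorphism. Finally, embed $C$ as a closed subset of some $\CC^N$. The coordinates of $f$ are regular outside a set of codimension at least two in the smooth variety $V$, so they are regular on $V$. Therefore $V_0=V$.
\end{proof}

\begin{thm}[Virtually free groups]\label{thm:vfree}
Let $U$ be a smooth quasi-projective variety whose fundamental group is infinite and virtually free. Then there is an admissible morphism $F:U\to S\setminus\Sigma_0$, with $\Sigma_0\neq\emptyset$, such that the epimorphism $F_*:\pi_1(U)\to\pi_1^{\orb}(S_{(n+1,\bar m)})$ has finite kernel.
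\end{thm}

\begin{proof}
By Lemma~\ref{lem:odd} and \ref{F3}, there is a finite \'etale Galois cover $\theta:V\to U$, with group $\Gamma$, such that $\pi_1(V)$ is free of odd rank. Let $f:V\to C$ be as in Theorem~\ref{thm:odd}. Since $\Gamma$ preserves $f^*\CC(C)$, it acts on the smooth compactification $\overline C$, possibly not faithfully, and $f$ is equivariant. In particular, $C=f(V)$ is invariant.

Put $S=\overline C/\Gamma$ and $\Sigma_0=(\overline C\setminus C)/\Gamma\neq\emptyset$, and let $\tau:C\to S\setminus\Sigma_0$ be the quotient map. Then $f$ descends to a surjective morphism $F:U\to S\setminus\Sigma_0$ with
\[
F\circ\theta=\tau\circ f.
\]
Since $F^{-1}(\tau(Q))=\theta(f^{-1}(Q))$ for every $Q\in C$, the map $F$ is admissible.

Let $e_P$ be the common ramification index of $\tau$ at the points over $P$. The coefficients of $\theta^*F^*(P)=f^*\tau^*(P)$ are divisible by $e_P$. So are those of $F^*(P)$, because $\theta$ is \'etale and surjective. Hence
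\begin{equation}\label{eq:divides}
e_P\mid m_P\qquad\text{for all }P\in S\setminus\Sigma_0.
\end{equation}
In particular, $\tau$ restricts to an unramified covering $C^\circ:=\tau^{-1}(S^\circ)\to S^\circ$.

We claim that $F_*\circ\theta_*$ is injective. By \ref{F1}, an element of its kernel is represented by a loop $\gamma$ in $f^{-1}(C^\circ)$. The class of $\tau\circ f\circ\gamma$ in $\pi_1(S^\circ)$ is then a product of elements $\mu^{\pm m_P}$, where $\mu$ is a meridian around some $P\in\Sigma_+$. For each such $\mu$, the loop $\mu^{e_P}$ lifts to a meridian around a point of $C$. By \eqref{eq:divides} and the injectivity of $\pi_1(C^\circ)\to\pi_1(S^\circ)$, the class of $f\circ\gamma$ in $\pi_1(C^\circ)$ is a product of powers of meridians around points of $C$. It is therefore trivial in $\pi_1(C)$. Since $f_*$ is injective, $\gamma$ is trivial in $\pi_1(V)$, as claimed.

Thus $\ker F_*$ meets the finite index subgroup $\theta_*\pi_1(V)$ trivially, and so it is finite.
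\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:product}, Theorem~\ref{thm:vfree} applies to $U=X\setminus D$, and the finite normal subgroup $\ker F_*$ is trivial. So $F_*$ is an isomorphism. By \eqref{eq:orb} and the same lemma, $r=2g_S+n$ and $\Sigma_+=\{P_1,\dots,P_s\}$ with $m_{P_i}=m_i$.

Regard $F$ as a rational map $X\dashrightarrow S$, defined outside a finite set $\cB\subset D$. It is surjective on $X\setminus\cB$: otherwise it would take values in an affine curve, and all regular functions on $X\setminus\cB$ are constant. A generic fiber has no component in $D$, so it is the closure of a fiber in $U$, and hence connected. Thus $F:X\dashrightarrow S$ is admissible. This proves \ref{main1} and \ref{main2}.

Since $F(U)=S\setminus\Sigma_0$, the curve $D_f$ lies in $D$. Let $E$ be a component of $D_t$, and take a meridian defined by a small disk transversal to $E$ at a generic point. If $E$ lies over none of the $P_i$, then $F$ maps this disk into $S^\circ$, so $F_*$ kills the meridian. If $E$ has coefficient $k_E$ in the fiber over $P_i$, the meridian maps to a conjugate of $\mu_{P_i}^{k_E}$, which has order $m_i/\gcd(m_i,k_E)$ by \eqref{eq:orb}. As $F_*$ is an isomorphism, \ref{main3} follows.
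\end{proof}

\subsection{The meridians of $D_t$}
We now compare part \ref{main3} with the statement in \cite{CE1}.

\begin{prop}\label{prop:intrinsic}
Let $(X,D)$ be as in Theorem~\ref{thm:main}, and let $F$ be any admissible map satisfying \ref{main1} and \ref{main2}. Then $D_f$ is the union of the components of $D$ whose meridians have infinite order. In particular, $D_f$ and $D_t$ do not depend on $F$.
\end{prop}

\begin{proof}
The proof of \ref{main3} used only \ref{main1} and \ref{main2}, so the meridians of $D_t$ have finite order. A meridian of a component of $D_f$ maps to a conjugate of a positive power of $\mu_P$, for some $P\in\Sigma_0$. If $n\geq1$, then $\mu_P$ has infinite order already in $H_1(S\setminus\Sigma_0;\ZZ)$. If $n=0$, then $\mu_P^{-1}$ is conjugate to the word $\prod_{j=1}^{g_S}[a_j,b_j]\,\mu_{P_1}\cdots\mu_{P_s}$ in the standard generators of the cyclic factors of \eqref{eq:orb}. This word is cyclically reduced, and its length $4g_S+s$ is at least two because the group is infinite. Hence it has infinite order.
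\end{proof}

Consequently, the original statement holds for $(X,D)$ if and only if it holds with the map $F$ constructed above, that is, if and only if $m_i\mid k_E$ whenever a component $E$ of $D$ lies over $P_i$. This condition is empty if $s=0$. It can fail otherwise, because $m_i$ depends only on the components that meet $X\setminus D$.

\begin{exam}\label{ex:counter}
Blow up $\PP^1\times\PP^1$ at a point of $\{1\}\times\PP^1$, and then at the node of the resulting fiber. Let $X$ be the surface obtained, and let $\pr:X\to\PP^1$ be the first projection. Then $\pr^*(1)=A+B+2E$, where $E$ is the last exceptional curve. Take
\[
D=\pr^{-1}(0)\cup\pr^{-1}(\infty)\cup A\cup B.
\]
The fundamental group of $X\setminus(D\cup E)=(\PP^1\setminus\{0,1,\infty\})\times\PP^1$ is free on $\mu_0$ and $\mu_1$. In it, the meridians of $A$ are conjugate to $\mu_1$, and those of $E$ to $\mu_1^2$. By \ref{F1},
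\[
\pi_1(X\setminus D)=\langle\mu_0,\mu_1\mid\mu_1^2\rangle\cong\ZZ*\ZZ_2,
\]
and the meridians of $A$ have order two. By Proposition~\ref{prop:intrinsic}, $A\subset D_t$ for every choice of $F$. So the last clause of \cite[Theorem~1.3]{CE1} fails for this pair. So does the isomorphism $\pi_1(X\setminus D)\cong\pi_1(X\setminus D_f)$ deduced from it there, since $\pi_1(X\setminus D_f)\cong\ZZ$. The gap is at the end of the proof of \cite[Theorem~3.1]{CE1}, where $\mu_P$ is taken to be trivial for every $P\notin\Sigma_0$, including the orbifold points.
\end{exam}

\subsection{Curves in $\PP^2$}
The correction does not affect plane curves. Recall that $H_1(\PP^2\setminus D;\ZZ)\cong\ZZ^{c-1}\times\ZZ_d$, where $c$ is the number of components of $D$ and $d$ is the greatest common divisor of their degrees \cite[Chapter~4, Proposition~1.3]{Dimca}. If $X=\PP^2$ in Theorem~\ref{thm:main}, a generic line dominates $S$, so $S=\PP^1$ and $n=r$. Then $D$ has $r+1$ components and $D_f$ has at least $r+1$. Hence $D=D_f$.

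\begin{proof}[Proof of Corollary~\ref{cor:pq}]
Here $H_1(\PP^2\setminus D;\ZZ)\cong\ZZ_{pq}$, so $D$ is defined by an irreducible form $\delta$ of degree $pq$. Choose a coordinate on $S=\PP^1$ in which $\Sigma_0=\{-1\}$ and the orbifold points of orders $q$ and $p$ are $0$ and $\infty$. The fibers over $0$ and $\infty$ do not contain $D$. Hence $F=a^q/b^p$ for coprime forms $a$ and $b$ that are not proper powers, and, after scaling $\delta$, we have $a^q+b^p=\delta^k$ for some $k\geq1$.

By \ref{F1}, the meridians of $D$ normally generate $\pi_1(\PP^2\setminus D)$. Applying $F_*$, we find that the group $\langle x,y\mid x^q,\,y^p,\,(xy)^k\rangle$ is trivial. For $k\geq2$ this is a triangle group, which is not trivial. So $k=1$, and therefore $\deg a=p$ and $\deg b=q$.
\end{proof}

\end{document}
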